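\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rd}{\mathrm{d}}

\title{Optimal Asymptotic Entrainment of Oscillators in State Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textit{Optimal entrainment waveforms are known for averaged phase models, and have been conjectured to remain optimal for the oscillator from which the model is derived. We solve the minimum power and maximum locking range problems for the original system, in any dimension and at small power. The comparison is with all inputs, periodic or not, that keep the state in a given compact subset of the basin of attraction. The conjecture is true to leading order and false beyond it. The maximum locking range at power $P$ is $\sqrt{Q_*P}+c_*P/Q_*+o(P)$, where the first term is the phase model value and $c_*\geq0$ is explicit. Under a nondegeneracy condition, which is not needed for minimum power, the optimum is attained exactly by a smooth periodic waveform that is unique up to a time shift. The proof solves a Hamilton--Jacobi inequality for the two oscillators at the ends of the locking range. An example shows that oscillators with the same phase model can have optimal waveforms of opposite sign.}
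\end{abstract}

\section{INTRODUCTION}

Periodic forcing sets the pace of many natural and engineered oscillators, from circadian clocks and spiking neurons to chemical reactions and injection-locked circuits \cite{pikovsky,hong}. The effect of weak forcing is summarized by the phase response curve (PRC), and averaging reduces the dynamics to a scalar equation \cite{malkin,kuramoto}. In this model the widest locking range at fixed power is produced by a difference of two shifted PRCs \cite{harada}. Zlotnik and Li \cite{zl11} characterized the best shift for an arbitrary PRC, and showed that a rescaled PRC entrains a single oscillator with least power. From computations with the Hodgkin--Huxley equations, they proposed that both waveforms are also optimal for the original system, as long as its state stays near the limit cycle. The averaged theory has since been extended to ensembles \cite{zl12}, to fast and subharmonic entrainment \cite{zl13,zl14}, and to other norms, with proofs of global optimality within that model \cite{tanaka}. Minimum power inputs are also known for the scalar phase equation without averaging \cite{moehlis,dasanayake}. Amplitude effects have been studied through higher order expansions \cite{wilson18}, which correct the Arnold tongue of a given waveform \cite{bartuccelli,mau}, and through control designs that are assessed numerically \cite{takata,wilson21,orieux,rajabi}. To our knowledge, none of this work identifies the optimal entrainment control of the original system or shows that nonperiodic inputs cannot do better.

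In this paper we do both, for all sufficiently small power. Theorem \ref{thm1} gives the optimal value to second order with no nondegeneracy assumption. Theorem \ref{thm2} gives the exact optimal control, which outperforms the phase model waveforms by an amount that we compute for the minimum power problem. Where the averaged theory offers two waveforms of equal merit, as it does for the Hodgkin--Huxley neuron, we give the number that decides between them. Certifying a long-run optimum by a Hamilton--Jacobi inequality is a classical idea \cite{willems,gaitsgory}, and Bernard \cite{bernard} obtained smooth certificates from hyperbolic minimizing orbits of Hamiltonians that are strictly convex in the momentum. Our Hamiltonian is not strictly convex, because the control is scalar, and the problem degenerates as the power vanishes, so we build the certificate directly. The next section defines entrainment in state space and derives an exact interaction function. Section 3 constructs the candidate waveform by the calculus of variations, and Section 4 proves that it is optimal among all inputs. Section 5 specializes the results to the two objectives and evaluates them in closed form for planar oscillators.

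\section{STATE SPACE MODELS}

Consider a family of control systems
\begin{equation}\label{sys}
\dot x=f(x,u,\w),
\end{equation}
where $x$ lies in an open subset of $\bR^n$, $f$ is $C^\infty$, and $u$ takes values in a closed interval $\cU$, possibly $\bR$, with $0$ in its interior. Time is scaled so that the target frequency is $1$. For $\w$ near $1$ we assume that the unforced system has a hyperbolic attracting limit cycle $\gamma(\w t,\w)$, where $\gamma$ is smooth and has least period $2\pi$ in its first argument. Thus $\w$ is the natural frequency. A single oscillator $\dot x=f_0(x,u)$ of frequency $\w_0$, forced at a variable frequency $\Omega$, is included: taking $\Omega t$ as time gives $f=\w f_0/\w_0$ with $\w=\w_0/\Omega$.

Write $\gamma(\theta)=\gamma(\theta,1)$, and let $\Gamma$ be this orbit and $\cB$ its basin. Fix any compact set $K\subset\cB$ with $\Gamma$ in its interior. Fix also a compact interval $I$ about $1$, so short that $K$ lies in the basin of every cycle with $\w\in I$. We assume that $f_{uu}$ is bounded on $K\times\cU\times I$. This is automatic when $\cU$ is bounded or the input enters affinely, as it does in the Hodgkin--Huxley model. All constants may depend on these data.

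The asymptotic phase $\Theta(x,\w)\in\bR/2\pi\mathbb Z$ is defined on the basin and satisfies
\begin{equation}\label{phase}
\Theta(\gamma(\theta,\w),\w)=\theta,\qquad \nabla\Theta(x,\w)\cdot f(x,0,\w)=\w .
\end{equation}
It is smooth in $(x,\w)$, by the theory of stable foliations \cite{guckenheimer,hps} applied to (\ref{sys}) together with $\dot\w=0$. Put $z(x,\w)=\nabla\Theta\cdot f_u(x,0,\w)$. The PRC is $Z(\theta)=z(\gamma(\theta),1)$, which we assume to be nonconstant. Along any solution in $K$, a real lift $\psi(t)$ of $\Theta(x(t),\w)$ obeys
\begin{equation}\label{psi}
\dot\psi=\w+z(x,\w)u+O(u^2).
\end{equation}

An \emph{input} is any locally square integrable function $u:[0,\infty)\to\cU$, and its \emph{power} is
\[
P[u]=\liminf_{t\to\infty}\frac1t\int_0^tu^2 .
\]
We say that $u$ \emph{entrains} $\w\in I$ if (\ref{sys}) has a solution that stays in $K$ and satisfies $\psi(t)/t\to1$. This weak requirement makes our upper bounds stronger. It admits large pulses, modulated and aperiodic signals, and any signal generated by feedback. By (\ref{psi}), an entrained frequency satisfies
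\begin{equation}\label{apriori}
|\w-1|\leq C\big(\sqrt{P[u]}+P[u]\big).
\end{equation}

We first describe the response to a small continuous $2\pi$-periodic input $k$, using the classical Lyapunov--Schmidt method for forced oscillations \cite{malkin,chicone}. Let $\av{\cdot}$ denote the mean over one period. Given a phase $\vp$, we seek a $2\pi$-periodic function $x$ and a frequency $\w$ with
\begin{equation}\label{bvp}
\dot x=f(x,k,\w),\qquad \av{\Theta(x,\w)-t-\vp}=0,
\end{equation}
where the angle being averaged is represented by a small real number. At $k=0$ a solution is $x=\gamma(\cdot+\vp)$, $\w=1$. The linearization there is the operator
\[
(\xi,\delta)\mapsto\big(\dot\xi-f_x\xi-f_\w\delta,\ \av{\nabla\Theta\cdot\xi+\Theta_\w\delta}\big)
\]
from $C^1\times\bR$ to $C^0\times\bR$, which is Fredholm of index zero. By hyperbolicity, $\gamma'$ spans the periodic solutions of the variational equation and $\nabla\Theta$ spans those of its adjoint. Moreover $\nabla\Theta\cdot\gamma'=1$, and differentiating (\ref{phase}) in $\w$ gives $\av{\nabla\Theta\cdot f_\w}=1$. For an element of the kernel, pairing the first component with $\nabla\Theta$ gives $\delta=0$. Then $\xi$ is a multiple of $\gamma'$, and the second component gives $\xi=0$. The implicit function theorem therefore solves (\ref{bvp}) smoothly and locally uniquely for $\|k\|_\infty$ small. We call
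\[
\Lambda(k,\vp)=1-\w
\]
the \emph{exact interaction function}. Uniqueness implies
\begin{equation}\label{shift}
\Lambda(k(\cdot+s),\vp+s)=\Lambda(k,\vp).
\end{equation}

This function determines the long-term behavior. By (\ref{apriori}) we need only consider $\w-1=O(\|k\|_\infty)$. The period map is then $C^1$-close to a map that fixes $\Gamma$ pointwise and contracts its normal directions. By the persistence theorem for normally hyperbolic manifolds \cite{hps}, it has an invariant circle near $\Gamma$, and every nearby orbit is asymptotic to an orbit on that circle. All orbits starting in $K$ reach this neighborhood. On the circle the map is a homeomorphism close to the identity, and the mean frequency is $1$ plus its rotation number. The rotation number is zero exactly when there is a fixed point, and then every orbit converges to a fixed point. Since fixed points correspond to solutions of (\ref{bvp}), we obtain the following.

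\begin{lemma}\label{lem1}
For $\|k\|_\infty$ small, the frequencies entrained by $k$ form the interval $\{1-\Lambda(k,\vp):\vp\in\bR\}$. For each of them, every solution starting in $K$ converges to a $2\pi$-periodic solution.
\end{lemma}

To expand $\Lambda$, write $x=\gamma(\psi,\w)+y$ with $\psi=\Theta(x,\w)=t+\vp+\eta$. To first order in $k$ we have $\w-1=-\av{Zk}$, while $\eta$ and $y$ are the unique periodic solutions of
\begin{equation}\label{lin}
\dot\eta=Zk-\av{Zk},\quad\av{\eta}=0,\qquad\qquad
\dot y=f_xy+(f_u-Z\gamma')k,\quad\nabla\Theta\cdot y=0 .
\end{equation}
Here and in (\ref{B}), all coefficients are evaluated on the unforced cycle at phase $t+\vp$. Let $Z_\w$ be the $\w$-derivative of $z(\gamma(\theta,\w),\w)$ at $\w=1$, and let $Z_2=\frac12\nabla\Theta\cdot f_{uu}$. Averaging the equation for $\dot\psi$ over a period gives $\Lambda=\av{z(x,\w)k+Z_2k^2}+O(\|k\|_\infty^3)$. Expanding $z$, we find
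\begin{gather}
\Lambda(k,\vp)=\av{Z(\cdot+\vp)k}+B_\vp(k)+O(\|k\|_\infty^3),\label{exp}\\
B_\vp(k)=\av{k\,L_\vp k},\qquad L_\vp k=Z'\eta+\nabla z\cdot y-\av{Zk}Z_\w+Z_2k .\label{B}
\end{gather}
The first term of (\ref{exp}) is the interaction function of \cite{harada,zl11}. The four terms of $L_\vp$ describe the phase modulation within a period, the displacement from the cycle, the variation of the PRC across the family, and the nonlinearity in $u$. The first two are familiar from second order phase reduction \cite{wilson18,mau}. With respect to the inner product $\av{k_1k_2}$, the gradient of $B_\vp$ is $\nabla B_\vp(k)=(L_\vp+L_\vp^*)k$.

We also need the exact derivatives of $\Lambda$. Along the solution of (\ref{bvp}), consider the adjoint problem
\begin{equation}\label{adj}
\dot{\hat p}+f_x^T\hat p=\sigma\nabla\Theta,\qquad\av{\hat p\cdot f_\w}=1+\sigma\av{\Theta_\w}.
\end{equation}
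As the linearization is invertible, this has a unique periodic solution $(\hat p,\sigma)$. It is smooth in $(k,\vp)$ and equals $(\nabla\Theta,0)$ at $k=0$. Pairing $\hat p$ with the variation of (\ref{bvp}) and integrating by parts gives
\begin{equation}\label{grad}
\nabla_k\Lambda=\hat p\cdot f_u,\qquad\partial_\vp\Lambda=\sigma .
\end{equation}

\section{ENTRAINMENT OF STATE SPACE MODELS}

Both objectives are instances of one problem. Fix weights $a,b\geq0$, not both zero, and assign to a pair of frequencies the weighted range
\[
R=a(1-\w_1)+b(\w_2-1).
\]
Let $R[u]$ be the supremum of $R$ over pairs entrained by $u$, and set
\[
R_*(P)=\sup\{R[u]:P[u]\leq P\}.
\]
For $(a,b)=(1,1)$ this is the maximum locking range. For $(1,0)$ and $(0,1)$ it is the largest detuning that can be overcome, whose inverse function is the minimum power. Other weights correspond to ensembles that are not centered at the target, as in \cite{zl12}. We assume $a,b>0$ until the end of Section 4, where the simpler case of one oscillator is treated.

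Let $V(\chi)=\av{Z(\cdot+\chi)Z}$, let $V_0=V(0)$, and let $M\subset\bR/2\pi\mathbb Z$ be the set on which $V$ is minimal. Define
\begin{equation}\label{defs}
\begin{gathered}
v_\chi=aZ(\cdot+\chi)-bZ,\qquad Q(\chi)=\av{v_\chi^2}=(a^2+b^2)V_0-2abV(\chi),\\
c(\chi)=aB_\chi(v_\chi)-bB_0(v_\chi),\qquad Q_*=\max Q>0,\qquad c_*=\max_{\chi\in M}c(\chi).
\end{gathered}
\end{equation}
The functions $v_\chi$ with $\chi\in M$ are the optimal waveforms of the averaged theory. By (\ref{exp}), the input $\eps v_\chi$ has power $\eps^2Q(\chi)$ and entrains, at the phases $\chi$ and $0$, a pair with
\begin{equation}\label{lower}
R=\eps Q(\chi)+\eps^2c(\chi)+O(\eps^3).
\end{equation}

To construct an exact optimum we use the condition
\begin{equation}\tag{N}
c \text{ attains its maximum over } M \text{ at a single point } \chi_*, \text{ and } V''(\chi_*)>0 .
\end{equation}
We adjoin the power to the objective, writing the multiplier in terms of a small $\eps>0$:
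\[
\mathcal J=\eps\,[a\Lambda(k,\vp_1)-b\Lambda(k,\vp_2)]-\tfrac12\av{k^2}.
\]
With $k=\eps v$, the Euler--Lagrange equation is
\[
v=a\nabla_k\Lambda(\eps v,\vp_1)-b\nabla_k\Lambda(\eps v,\vp_2).
\]
At $\eps=0$ the right side does not depend on $v$, so there is a locally unique solution in $C^0$, smooth in $(\vp_1,\vp_2,\eps)$. By (\ref{shift}) the critical value of $\mathcal J$ depends on the phases only through $\chi=\vp_1-\vp_2$. By (\ref{exp}) it equals $\eps^2$ times the smooth function
\[
\tfrac12Q(\chi)+\eps c(\chi)+O(\eps^2).
\]
Under (N) this function has a smooth branch of critical points
\[
\chi_\eps=\chi_*+\eps\frac{c'(\chi_*)}{ab\,V''(\chi_*)}+O(\eps^2).
\]
Taking $(\vp_1,\vp_2)=(\chi_\eps,0)$ defines the candidate waveform
\begin{equation}\label{cand}
k_\eps=\eps v_{\chi_*}+\eps^2\Big[a\nabla B_{\chi_*}(v_{\chi_*})-b\nabla B_0(v_{\chi_*})+\frac{c'(\chi_*)}{bV''(\chi_*)}Z'(\cdot+\chi_*)\Big]+O(\eps^3).
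\end{equation}
It entrains the frequencies $\w_j^\eps=1-\Lambda(k_\eps,\vp_j)$, and its critical value is
\begin{equation}\label{Jeps}
J_\eps=\eps^2\big[\tfrac12Q_*+\eps c_*+O(\eps^2)\big].
\end{equation}

From now on we regard the two oscillators as one system. Put
\[
X=(x_1,x_2),\qquad \w_j=1+\eps d_j,\qquad F=\big(f(x_1,u,\w_1),f(x_2,u,\w_2)\big),\qquad\mu^0=(a,-b),
\]
so that $R=-\eps\mu^0\cdot d$. Let $X^\eps(t)$ and $d^\eps$ be the periodic response to $k_\eps$ and its scaled detunings, and let $p_j=\eps\mu_j^0\hat p_j$. By (\ref{grad}), the derivatives of the critical value in $\vp_1$ and $\vp_2$ are $\eps a\sigma_1$ and $-\eps b\sigma_2$. Both vanish at $\chi_\eps$, so (\ref{adj}) and the Euler--Lagrange equation become
\begin{equation}\label{pmp}
\dot X^\eps=F,\qquad\dot p=-F_X^Tp,\qquad k_\eps=p\cdot F_u,\qquad\av{p_j\cdot f_\w}=\eps\mu_j^0 .
\end{equation}
For small $p$ the third equation determines the input as a smooth function of the state, the frequencies and $p$. Hence $(X^\eps,p)$ solves a smooth differential equation with data that are smooth in $\eps$, and $X^\eps$, $p$ and $k_\eps$ are jointly smooth in $(t,\eps)$. Finally, let
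\[
G(\chi)=\begin{pmatrix}V_0&V(\chi)\\V(\chi)&V_0\end{pmatrix},
\]
and let $G_*$ be its common value on $M$. By (\ref{exp}), the detunings for $k_\eps$, and those for $\eps v_\chi$ with any $\chi\in M$, are $d^0+O(\eps)$, where $d^0=-G_*\mu^0$.

\section{OPTIMALITY AMONG ALL INPUTS}

We now bound $\eps R-\frac12P[u]$ for an arbitrary input with $P[u]\leq2Q_*\eps^2$. By (\ref{apriori}), any pair that it entrains has $d$ in a fixed closed ball $D$, which we take to contain $d^0$ in its interior.

Consider a multivalued function
\[
S(X,d)=m_1(d)\,\Theta(x_1,\w_1)+m_2(d)\,\Theta(x_2,\w_2)+W(X,d),
\]
where $W$ is smooth and single valued, and $m$ and $W$ are $O(\eps)$. Its gradient $\alpha=\nabla_XS$ is single valued. Define
\begin{equation}\label{A}
A(X,d,u)=\alpha\cdot F-\tfrac12u^2-m_1-m_2-\eps^2\mu^0\cdot d,\qquad E(X,d)=\max_{u\in\cU}A .
\end{equation}
Since $f_{uu}$ is bounded, $A_{uu}\in[-\frac32,-\frac12]$ for small $\eps$. The maximum is therefore attained at a unique point $U(X,d)$, which is smooth and solves $U=\alpha\cdot F_u$, and
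\begin{equation}\label{gap}
\tfrac14(u-U)^2\leq E-A\leq(u-U)^2 .
\end{equation}
Along an entrained pair we have $\alpha\cdot F=\rd S/\rd t$ and $S/t\to m_1+m_2$. Integrating (\ref{A}) gives
\begin{equation}\label{key}
\eps R-\tfrac12P[u]=\limsup_{t\to\infty}\frac1t\int_0^tA\ \leq\ \max_{K^2\times D}E .
\end{equation}
It remains to choose $S$ so that the right side is as small as possible.

The choice uses a linear equation along the unforced flow. Let $F_0$ be $F$ at $u=0$ and $\w_1=\w_2=1$, with flow $\Phi_t$ on $\cB^2$. Put
\[
\chi(X)=\Theta(x_1,1)-\Theta(x_2,1),\qquad\Pi X=\big(\gamma(\Theta(x_1,1)),\gamma(\Theta(x_2,1))\big).
\]
The flow preserves $\chi$ and commutes with $\Pi$. For a smooth function $h$ on $\cB^2$, let $\bar h(\chi)=\av{h(\gamma(\cdot+\chi),\gamma)}$ and
\[
W_h=\int_0^\infty(h-h\circ\Pi)\circ\Phi_t\,\rd t-\frac1{2\pi}\int_0^{2\pi}t\,(h\circ\Pi-\bar h\circ\chi)\circ\Phi_t\,\rd t .
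\]
The first integral converges with all derivatives, locally uniformly. To see this, use near $\Gamma$ the coordinates $\psi=\Theta$ and $y\in\bR^{n-1}$, with $y=0$ on $\Gamma$. Then $\dot\psi=1$, and the equation for $y$ has an exponentially stable linearization at its solution $y=0$. Each derivative of $y(t)$ with respect to the initial state solves an exponentially stable linear equation. Every forcing term in that equation contains $y$ or a derivative of lower order as a factor, so all derivatives decay exponentially by induction. Differentiating $W_h$ along the flow gives
\begin{equation}\label{cohom}
\nabla W_h\cdot F_0=\bar h\circ\chi-h .
\end{equation}
If $h$ depends smoothly on parameters, so does $W_h$.

Let $e=d-d^0$ and $\mu=\mu^0-\kappa e$. We fix $\kappa>0$ so small that $\mu_1\mu_2\leq-ab/2$ on $D$ and $\kappa\|G_*\|\leq1$. With a parameter $\nu\in\bR^2$ that ranges over a bounded set and is chosen later, take
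\begin{equation}\label{ansatz}
m=\eps\mu+\eps^2\nu,\qquad W=\eps^2W_0+\eps^3W_1 .
\end{equation}
Write $z_j=z(x_j,1)$. Then $U=\eps(\mu_1z_1+\mu_2z_2)+O(\eps^2)$, and (\ref{phase}) gives
\[
\eps^{-2}E=-\kappa e\cdot d+\tfrac12(\mu_1z_1+\mu_2z_2)^2+\nabla W_0\cdot F_0+\eps\,(h_1+\nabla W_1\cdot F_0)+O(\eps^2).
\]
The Taylor coefficient $h_1(X,d,\nu)$ is smooth on all of $\cB^2$ and does not depend on $W_1$. Let $\ell=|X-\Pi X|^2$, for which $\bar\ell=0$. We take $W_0=W_h$ with $h=\frac12(\mu_1z_1+\mu_2z_2)^2+\ell$, and then $W_1=W_{h_1}$. By (\ref{cohom}),
\begin{equation}\label{Eexp}
\eps^{-2}E=\cE_0(X,d)+\eps\,\cE_1(\chi(X),d,\nu)+O(\eps^2)\quad\text{in }C^2(K^2\times D),
\end{equation}
where $\cE_1=\bar h_1$ and $\cE_0=-\kappa e\cdot d+\frac12\mu^TG(\chi)\mu-\ell$. Substituting $d^0=-G_*\mu^0$ cancels the terms that are linear in $e$ alone, and leaves
\begin{align}
\cE_0&=\tfrac12Q_*+\mu_1\mu_2\,(V(\chi)-\min V)-\kappa|e|^2+\tfrac12\kappa^2e^TG_*e-\ell\notag\\
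&\leq\tfrac12Q_*-\tfrac12ab\,(V(\chi)-\min V)-\tfrac12\kappa|e|^2-\ell .\label{E0}
\end{align}
Thus $\cE_0$ has maximum $\frac12Q_*$, attained exactly on the circles
\[
\Sigma_\chi=\{(\gamma(\theta+\chi),\gamma(\theta),d^0):\theta\in\bR\},\qquad\chi\in M .
\]

We can identify $\cE_1$ on these circles without computing $h_1$. Apply (\ref{key}) to the input $\eps v_\chi$ with $\chi\in M$, and to its periodic response at the phases $\chi$ and $0$. By (\ref{lower}) the left side is $\eps^2[\frac12Q_*+\eps c(\chi)]+O(\eps^4)$. The response lies within $O(\eps)$ of $\Sigma_\chi$, where $\nabla\cE_0=0$. Along it $u-U=O(\eps^2)$, so $E-A=O(\eps^4)$ by (\ref{gap}). Hence the mean of $A$ is $\eps^2[\frac12Q_*+\eps\cE_1(\chi,d^0,\nu)]+O(\eps^4)$, and
\begin{equation}\label{E1}
\cE_1(\chi,d^0,\nu)=c(\chi)\qquad\text{for all }\chi\in M\text{ and all }\nu .
\end{equation}

Now take $\nu=0$. By (\ref{Eexp}) and (\ref{E0}), the maximizers of $E$ approach the union of the circles $\Sigma_\chi$ as $\eps\to0$. By (\ref{E1}),
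\[
\max E\leq\eps^2\big[\tfrac12Q_*+\eps c_*+o(\eps)\big].
\]
With $\eps=\sqrt{P/Q_*}$, inequality (\ref{key}) gives $R\leq\eps Q_*+\eps^2c_*+o(\eps^2)$ for every input of power at most $P$. This matches (\ref{lower}), and proves our first result, for which (N) is not required.

\begin{theorem}\label{thm1}
As $P\to0$, the optimal value over all inputs is
\begin{equation}\label{main}
R_*(P)=\sqrt{Q_*P}+\frac{c_*}{Q_*}P+o(P).
\end{equation}
It is attained to within $o(P)$ by $\sqrt{P/Q_*}\,v_\chi$ for any $\chi\in M$ with $c(\chi)=c_*$.
\end{theorem}

We next assume (N) and correct $S$ so that $\max E=J_\eps$ exactly. The aim is to make $\alpha$ agree with the costate $p$ along the candidate orbit, and to make that orbit a critical curve of $E$. Until the corrections are complete, all quantities are evaluated at $(X^\eps(t),d^\eps)$.

Let $\alpha^0$ be $\alpha$ with $\nu$ and $W_1$ set to zero. Both $p_j$ and $\alpha_j^0$ equal $\eps\mu_j^0\nabla\Theta+O(\eps^2)$. We may therefore define a smooth, bounded $\nu(\eps)$ by
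\[
\eps^2\nu_j=\av{(p_j-\alpha_j^0)\cdot\dot x_j^\eps}.
\]
Because $\av{\nabla\Theta\cdot\dot x_j^\eps}=1$ and $W_1$ is single valued, the difference $q=p-\alpha$ satisfies
\begin{equation}\label{q}
q=O(\eps^2),\qquad\av{q_j\cdot\dot x_j^\eps}=O(\eps^3),\qquad\av{q\cdot\dot X^\eps}=0 .
\end{equation}
The Jacobian of $\alpha$ is symmetric, so $\nabla_XA=\rd\alpha/\rd t+F_X^T\alpha$ along the orbit. Subtracting this from the adjoint equation in (\ref{pmp}) gives
\begin{equation}\label{qeq}
\dot q+F_X^Tq=-\nabla_XA(X^\eps,d^\eps,k_\eps).
\end{equation}
The right side is $O(\eps^3)$. Indeed $k_\eps-U=O(\eps^2)$ and $\nabla_XA_u=O(\eps)$, so it differs by $O(\eps^3)$ from $-\nabla_XA|_{u=U}=-\nabla_XE$. Also $\nabla E=O(\eps^3)$ by (\ref{Eexp}), since the orbit lies within $O(\eps)$ of $\Sigma_{\chi_*}$. The coefficient of $\eps^2$ in $q_j$ is therefore a periodic solution of the unforced adjoint equation, and so a multiple of $\nabla\Theta$. The second relation in (\ref{q}) shows that the multiple is zero. Hence $q$ is $\eps^3$ times a smooth function of $(t,\eps)$.

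Since $\chi_*$ is isolated in $M$, we can fix a thin tube in $K^2$ about the projection of $\Sigma_{\chi_*}$ that stays away from the projections of the other circles. Let $\zeta(X)$ be a cutoff function supported in this tube and equal to $1$ near its center. In the tube, let $s(X)$ be the time parameter of the nearest point of $X^\eps$. It is smooth in $(X,\eps)$, and $s(X^\eps(t))=t$. We add to $S$ the function
\begin{equation}\label{Y}
Y=\zeta(X)\Big[\int_0^sq\cdot\dot X^\eps\,\rd t+q(s)\cdot(X-X^\eps(s))+\rho(s)\cdot(d-d^\eps)\Big],
\end{equation}
where $\rho$ is periodic. The last relation in (\ref{q}) makes $Y$ single valued, and differentiation gives $\nabla_XY=q$ on the orbit. We write $\tilde\alpha$, $\tilde A$, $\tilde E$ and $\tilde U$ for the quantities formed from $S+Y$. On the orbit $\tilde\alpha=p$, so $\tilde U=k_\eps$ by (\ref{pmp}). The computation that gave (\ref{qeq}) now gives $\nabla_X\tilde E=0$ there. Thus $\tilde E$ is constant on the orbit, and (\ref{key}) shows that the constant is $J_\eps$.

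We choose $\rho$ so that $\nabla_d\tilde E$ vanishes on the orbit too. For $\rho=0$,
\[
\partial_{d_j}\tilde E=\partial_{d_j}\tilde\alpha\cdot\dot X^\eps-\partial_{d_j}(m_1+m_2)+\eps\,p_j\cdot f_\w-\eps^2\mu_j^0 .
\]
For every $d$, the mean of $\tilde\alpha(X^\eps,d)\cdot\dot X^\eps$ is $m_1(d)+m_2(d)$. The first two terms therefore have zero total mean, and so do the last two, by (\ref{pmp}). In addition, $\nabla_d\tilde E$ is $\eps^3$ times a smooth function, by (\ref{Eexp}) and the bound on $q$. The term containing $\rho$ leaves $\tilde\alpha$ unchanged at $d=d^\eps$, and adds $\dot\rho$ to $\nabla_d\tilde E$ on the orbit. A periodic $\rho$ of order $\eps^3$ thus cancels this gradient. With that choice $Y=O(\eps^3)$ in $C^3$, and $\eps^{-2}\tilde E=\cE_0+O(\eps)$ in $C^2$.

We claim that, for small $\eps$,
\begin{equation}\label{cal}
\tilde E\leq J_\eps\ \text{ on }K^2\times D,\quad\text{with equality only on the orbit }(X^\eps(t),d^\eps).
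\end{equation}
There are three regions to check.
\begin{enumerate}
\item \emph{Near $\Sigma_{\chi_*}$.} By (\ref{E0}) and $V''(\chi_*)>0$, the Hessian of $\cE_0$ is negative definite in the directions normal to $\Sigma_{\chi_*}$. Hence $\tilde E$ is strictly concave on each normal disc of a fixed thin tube. The orbit crosses every disc, and at the crossing $\nabla\tilde E=0$ and $\tilde E=J_\eps$. This proves (\ref{cal}) in the tube.
\item \emph{Near the other circles.} The set $M\setminus\{\chi_*\}$ is compact, and $c<c_*$ on it. By (\ref{E1}), the corresponding circles have a fixed neighborhood on which $Y=0$ and $\cE_1\leq c_*-\delta$ for some $\delta>0$. There $\tilde E\leq J_\eps-\delta\eps^3+O(\eps^4)$, by (\ref{Eexp}), (\ref{E0}) and (\ref{Jeps}).
\item \emph{Elsewhere.} On the remaining compact set $\cE_0\leq\frac12Q_*-\delta'$ for some $\delta'>0$, so $\tilde E\leq J_\eps-\delta'\eps^2+O(\eps^3)$.
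\end{enumerate}
Combining (\ref{cal}) with (\ref{key}) gives
\begin{equation}\label{final}
\eps R[u]-\tfrac12P[u]\leq J_\eps\qquad\text{whenever }P[u]\leq2Q_*\eps^2,
\end{equation}
with equality for $k_\eps$. The quantity $\av{k_\eps^2}^{1/2}=\eps\sqrt{Q_*}+O(\eps^2)$ is smooth in $\eps\geq0$ with positive derivative, so every small power occurs for exactly one small $\eps$.

To prove uniqueness, suppose that an input $u$ of period $T$ gives equality in (\ref{final}). Let $T'\geq T+2\pi$ be a multiple of $T$. By (\ref{key}), there are entrained pairs and time windows $[iT',(i+1)T']$ on which the integral of the nonnegative function $J_\eps-\tilde A$ tends to zero. The input is the same on each window and $|\dot X|\leq C(1+u^2)$, so the solutions are equicontinuous. A subsequence converges to a solution on $[0,T']$ with $\tilde A=J_\eps$ almost everywhere. By (\ref{cal}) and (\ref{gap}), this solution lies on the candidate orbit and $u=\tilde U$ along it. Hence $u=k_\eps(\cdot+t_0)$ on $[0,T']$ for some $t_0$. As $T'\geq T+2\pi$, the function $k_\eps$ also has period $T$, and the equality holds for all $t$.

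Finally, let $(a,b)$ be $(1,0)$ or $(0,1)$. We then keep only the oscillator with nonzero weight, and set $\mu^0=a-b$, $G_*=Q_*=V_0$, $v_{\chi_*}=\mu^0Z$ and $c_*=\mu^0B_0(Z)$. By (\ref{shift}) the critical value of $\mathcal J$ does not depend on the phase, so $\sigma=0$ automatically. The variable $\chi$, the last term in the bracket of (\ref{cand}), and the terms containing $V(\chi)$ in (\ref{E0}) are absent, and there is a single circle $\Sigma$. All other steps are unchanged. Thus Theorem \ref{thm1} holds in this case also, and we have proved the following.

\begin{theorem}\label{thm2}
Suppose that $a,b>0$ and \textup{(N)} holds, or that $(a,b)$ is $(1,0)$ or $(0,1)$. There is $P_0>0$ such that, for each $0<P<P_0$, the smooth $2\pi$-periodic waveform $k_\eps$ of power $P$ has these properties.
\begin{enumerate}
\item It is exactly optimal among all inputs: $R[k_\eps]=R_*(P)$.
\item Every optimal periodic input, of any period, is a time shift of $k_\eps$.
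\item If $a,b>0$, it entrains precisely the interval $[\w_1^\eps,\w_2^\eps]$, in the strong sense of Lemma \ref{lem1}, and no input of lower power entrains both endpoints. If $ab=0$, no input of lower power entrains the single frequency $\w_j^\eps$.
\end{enumerate}
The value $R_*$ is a smooth function of $\sqrt P\geq0$, so the remainder in \textup{(\ref{main})} is $O(P^{3/2})$.
\end{theorem}

\section{ENTRAINMENT OF PLANAR OSCILLATORS}

For each objective we first state what the theorems give in any dimension, and then evaluate the result for a planar system. We begin with minimum power. Let $\Delta=1-\w$ be the detuning and let $w=\nabla B_0(Z)$. With $\tau=\pm\eps$, the waveform (\ref{cand}) is $\tau Z+\tau^2w+O(\tau^3)$, and it entrains $\Delta=\tau V_0+O(\tau^2)$. Every small detuning arises in this way. Inverting (\ref{main}), we find that the minimum power over all inputs is
\begin{equation}\label{minpow}
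P_*(\Delta)=\frac{\Delta^2}{V_0}-\frac{2B_0(Z)}{V_0^3}\Delta^3+O(\Delta^4).
\end{equation}
For $k=Z$, integration by parts turns the first term of (\ref{B}) into $-\frac12(\av{Z^4}-V_0^2)\leq0$. In the scalar phase model this is the only term. It accounts for the observation in \cite{zl11} that raising the frequency of that model costs more than averaging predicts, and lowering it costs less.

We can also measure the loss incurred by the rescaled PRC. Take $\tau>0$, the other sign being symmetric, and redefine $\tau$ so that the optimal waveform has power $\tau^2V_0$. It then has the form $k=\tau Z+\tau^2w_1+\tau^3w_2+O(\tau^4)$, where $w_1$ is the part of $w$ orthogonal to $Z$ and $\av{Zw_2}=-\frac12\av{w_1^2}$. By (\ref{exp}),
\[
\Lambda(k,0)-\Lambda(\tau Z,0)=\tfrac12\tau^3\av{w_1^2}+O(\tau^4).
\]
The input $\tau Z$ recovers part of this by locking at a phase $\vp=O(\tau)$. For such phases (\ref{shift}) and (\ref{exp}) give
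\[
\Lambda(\tau Z,\vp)-\Lambda(\tau Z,0)=-\tfrac12\tau\av{Z'^2}\vp^2-\tau^2\av{wZ'}\vp+O(\tau^4),
\]
whose maximum is $\frac12\tau^3\av{wZ'}^2/\av{Z'^2}+O(\tau^4)$. Any other maximum of $V$ is a period of $Z$ and gives the same value. Let $w_\perp$ be the part of $w$ orthogonal to both $Z$ and $Z'$. By Lemma \ref{lem1}, the detuning reached by $\tau Z$ falls short by $\frac12\tau^3\av{w_\perp^2}+O(\tau^4)$. Since $\rd P/\rd\Delta=2\tau+O(\tau^2)$, the power required by the rescaled PRC satisfies
\begin{equation}\label{loss}
P_{\rm PRC}(\Delta)-P_*(\Delta)=\frac{\av{w_\perp^2}}{V_0^4}\Delta^4+O(|\Delta|^5).
\end{equation}

As an example, consider the Stuart--Landau oscillator with a real additive input,
\begin{equation}\label{SL}
\dot x=\big(\tfrac\lambda2+i\w\big)x-\tfrac\lambda2|x|^2x+u,\qquad x=re^{i\psi}\in\mathbb C,\quad\lambda>0 .
\end{equation}
Here $\Theta=\psi$, $z=-\sin\psi/r$, $Z=-\sin\theta$, $V_0=\frac12$ and $Z_\w=Z_2=0$. The radial displacement obeys $\dot y=-\lambda y+k\cos\theta$, so $B_0(k)=\av{k(-\eta\cos\theta+y\sin\theta)}$. For $k=Z$,
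\[
\eta=-\frac{\sin2\theta}4,\qquad y=\frac{2\cos2\theta-\lambda\sin2\theta}{2(\lambda^2+4)},\qquad B_0(Z)=-\frac1{16}+\frac1{4(\lambda^2+4)} .
\]
The phase term of $B_0$ contributes $\frac14\sin\theta$ to $w$. The amplitude term contributes $y\sin\theta+y^\dagger\cos\theta$, where $y^\dagger$ is the periodic solution of $-\dot y^\dagger+\lambda y^\dagger=-\sin^2\theta$, namely
\[
y^\dagger=-\frac1{2\lambda}+\frac{\lambda\cos2\theta-2\sin2\theta}{2(\lambda^2+4)} .
\]
Removing the first harmonics leaves $w_\perp=\lambda\cos3\theta/(2\lambda^2+8)$. Therefore
\[
P_*=2\Delta^2+\frac{\lambda^2}{\lambda^2+4}\Delta^3+O(\Delta^4),\qquad
P_{\rm PRC}-P_*=\frac{2\lambda^2}{(\lambda^2+4)^2}\Delta^4+O(|\Delta|^5).
\]
The optimal control contains a third harmonic that is absent from the PRC, and it strictly outperforms the sinusoid at every small nonzero detuning.

This example also shows why the state is confined to $K$. For $u=\delta\cos t$ with $\delta$ small, (\ref{SL}) has an unstable periodic solution near the origin,
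\[
x=\frac\delta2\Big[\frac{e^{it}}{i(1-\w)-\lambda/2}+\frac{e^{-it}}{-i(1+\w)-\lambda/2}\Big]+O(\delta^3).
\]
For $\w>0$ the first term has the larger modulus, so $x$ winds once about the origin in each period. If solutions could approach the phaseless point, our definition of entrainment would be met with arbitrarily small power.

We turn to the maximum locking range, $a=b=1$. Here $\chi$ is the phase difference $\Delta\vp$ of \cite{zl11}, and $v_{-\chi}=-v_\chi(\cdot-\chi)$. Since $B_\vp$ is quadratic, (\ref{shift}) gives
\[
c(-\chi)=-c(\chi).
\]
The set $M$ is symmetric, so $c_*\geq0$. If $M=\{\pi\}$, then $c_*=0$, and (N) reduces to $V''(\pi)>0$. If $M=\{\chi_0,-\chi_0\}$ with $\chi_0\neq\pi$, the averaged theory gives two waveforms $\pm v_{\chi_0}$ with the same range \cite{harada,zl11}. When $V''(\chi_0)>0$ and $c(\chi_0)\neq0$, condition (N) holds and
\begin{equation}\label{tie}
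R_*(P)=\sqrt{Q_*P}+\frac{|c(\chi_0)|}{Q_*}P+O(P^{3/2}).
\end{equation}
The true optimum then exceeds the limit $\sqrt{Q_*P}$ of the averaged theory, and only the waveform whose sign is that of $c(\chi_0)$ continues to an exact optimum.

Unless it is merely a time shift of the first, the other waveform $v=v_{-\chi_*}$ falls below that limit. By Lemma \ref{lem1} and (\ref{exp}), the range of $\eps v$ is the maximum over $\vp_1,\vp_2$ of
\[
\eps\av{[Z(\cdot+\vp_1)-Z(\cdot+\vp_2)]v}+\eps^2[B_{\vp_1}(v)-B_{\vp_2}(v)]+O(\eps^3).
\]
By the Cauchy--Schwarz inequality, the first term reaches its maximum $\eps Q_*$ only when the difference of PRCs equals $v$. This forces $\vp_1-\vp_2=-\chi_*$, and the second term is then $-\eps^2c_*$. At power $P$ the range is thus $\sqrt{Q_*P}-c_*P/Q_*+o(P)$.

The PRC does not determine which sign is the right one. Consider the oscillator
\[
\dot\psi=\w+\big(Z(\psi)+\beta r\sin\psi\big)u,\qquad\dot r=-r+u,\qquad Z(\psi)=\sin\psi+\tfrac1{\sqrt2}\sin2\psi,
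\]
on the cylinder, which we identify with the punctured plane. Its PRC belongs to the family studied in \cite{harada}, and its phase model is the same for every $\beta$. We have $V=\frac12\cos\chi+\frac14\cos2\chi$, so $\chi_0=2\pi/3$, $V''(\chi_0)=\frac34$ and $Q_*=\frac94$. In the variable $\phi=\theta+\pi/3$, the waveform and its transverse response are
\[
v_{\chi_0}=\sqrt3\Big(\cos\phi+\frac{\cos2\phi}{\sqrt2}\Big),\qquad
y=\sqrt3\Big(\frac{\cos\phi+\sin\phi}2+\frac{\cos2\phi+2\sin2\phi}{5\sqrt2}\Big).
\]
Because $Z$ is odd and $v_{\chi_0}$ is even in $\phi$, the reflection $\phi\mapsto-\phi$ shows that the terms $\av{v_{\chi_0}Z'\eta}$ at the two phases are equal. They cancel in $c$, which leaves
\[
c(\chi_0)=\beta\av{\sqrt3\cos\phi\;v_{\chi_0}\,y}=\frac{21\sqrt6}{80}\beta .
\]
For $\beta\neq0$, the maximum locking range and the optimal waveform are therefore
\[
R_*(P)=\frac32\sqrt P+\frac{7\sqrt6}{60}|\beta|P+O(P^{3/2}),\qquad
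k=\operatorname{sgn}(\beta)\,\frac{2\sqrt P}{\sqrt3}\Big(\cos\phi+\frac{\cos2\phi}{\sqrt2}\Big)+O(P).
\]
The waveform $-v_{\chi_0}$ is not a time shift of $v_{\chi_0}$. Each of the two phase model optima is thus strictly suboptimal at order $P$ for one sign of $\beta$.

\section*{Conclusions}

We have solved the minimum power and maximum range entrainment problems for oscillators in state space at small power. The waveforms of the averaged theory are optimal to leading order, even against aperiodic inputs of large amplitude, which confirms the proposal of \cite{zl11} in that sense. They are not exactly optimal. The exact optimum is the periodic waveform (\ref{cand}), whose first correction is obtained from the linear periodic problems (\ref{lin}) and their adjoints. Two limitations remain. The threshold $P_0$ depends on $K$ and on the rate of attraction of the cycle, and we have not made it explicit. When (N) fails we have the expansion (\ref{main}), but we do not know whether a periodic input is exactly optimal. For the Hodgkin--Huxley neuron, the shift $\Delta\vp\approx1.62$ reported in \cite{zl11} gives two competing waveforms. We have not evaluated $c$ for that model; a nonzero value would show which polarity of stimulus entrains the wider range of neurons.

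\end{document}
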